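\documentclass[prb,amssymb,preprint,floatfix]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Exact black-hole analog in vehicular traffic:\\
Hawking spectrum, cosmic censorship, and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brake-light signals in a convoy entering fog were shown by de Souza and Matsas
to approximate the outgoing light rays of a black hole when the cars are closely
spaced. We make the analogy exact at any spacing. With the cars themselves as
ingoing rays, the convoy reproduces both families of radial light rays of the
Schwarzschild and Vaidya spacetimes. We derive the stimulated Hawking spectrum
of the discrete convoy and prove that it never falls below Planck's law, with
equality precisely when the flashes follow a regular stationary metric. For a
broad class of fog profiles the excess obeys an explicit, exponentially small
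bound. Finally, we prove that in a thickening fog the event horizon is the sharp
boundary between braking events that cause an accident and those that do not,
whatever the strength of the braking.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Analog gravity grew out of the observation by Moncrief~\cite{M80} and
Unruh~\cite{U81} that sound in a moving fluid behaves like a field in a curved
spacetime. It offers a way to ask which properties of black holes, Hawking
radiation~\cite{H75} above all, survive when the medium has a microscopic
structure. (See Ref.~\onlinecite{BLV11} for a review.) On lattices, the thermal
spectrum has been recovered analytically in limiting regimes~\cite{CJ98} and
numerically beyond them.\cite{MBV22} In periodically driven systems, fixed
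points of an iterated map play the part of horizons.\cite{M19,L20} Traffic has
its horizons too. Flynn {\it et al.}\ identified one at the sonic point of a
self-sustained jam,\cite{F09} and de Souza and Matsas~\cite{SM22} built a
black-hole analog from the brake lights of a convoy driving into fog.

The analogy of Ref.~\onlinecite{SM22} is approximate and partial. It requires
closely spaced cars, it matches only the outgoing rays of the Schwarzschild
spacetime, and its link between horizons and accidents is illustrated on one
example. The Hawking effect is not addressed. We keep the same traffic rule and,
without any continuum limit, obtain three results.
\begin{enumerate}
\item The convoy can reproduce {\it both} families of radial light rays of the
Schwarzschild and Vaidya black holes {\it exactly}, at any spacing.

\item A stationary fog bank has a surface gravity and a stimulated Hawking
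spectrum, given by Eqs.~\eqref{kappa} and~\eqref{spectrum}. Planck's law is a
lower bound at every frequency, attained if and only if the flashes lie on the
rays of a regular stationary metric. For a class of profiles that includes the
one of Ref.~\onlinecite{SM22}, the excess is exponentially small by
Eq.~\eqref{mainbound}.

\item In a time-dependent fog obeying three natural conditions, the event
horizon never shrinks, all collisions are hidden behind it, and any lasting
slowdown begun behind it causes one.
\end{enumerate}
We borrow tools from the iteration theory of maps and from traffic science, and
credit them where they appear.

We proceed in the following order. In Sec.~\ref{model} we write the traffic rule
as an iterated map. In Sec.~\ref{black hole} we construct the exact black holes.
In Sec.~\ref{stationary} we trace the signals through a general stationary fog.
In Sec.~\ref{hawking} we compute their spectrum, and in Sec.~\ref{corrections}
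we bound its departure from Planck's law. In Sec.~\ref{singularity} we give
collisions a geometric meaning. In Sec.~\ref{nonstationary} we prove the horizon
theorems. Section~\ref{results} collects our conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The vehicular-traffic model}
\label{model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let pointlike cars $j=0,1,2,\ldots$ travel toward decreasing $r$ with speed
$V>0$ and spacing $D$. Until it brakes, car $j$ follows $r=jD-Vt$, so that one
car passes a given spot every
\[
\tau\equiv D/V .
\]
If car $j$ first brakes at $(t_j,r_j)$, the next driver sees the flash at
$(t_j,r_j+D)$ and brakes after a reaction time $T_j\equiv T(t_j,r_j+D)>0$, where
the function $T(t,r)$ encodes the visibility.\cite{SM22} Since
$t_j=j\tau-r_j/V$, the flashes form a {\it chain}
\begin{equation}
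r_{j+1}=F_j(r_j),\qquad
F_j(r)\equiv r+D-V\,T(j\tau-r/V,\;r+D).
\label{map}
\end{equation}
Each car is inertial up to its first flash, so Eq.~\eqref{map} is exact however
hard the cars brake afterwards. We allow $T=\infty$, for a driver who never
reacts. The chain then ends, and we set all later $r_k$ to $-\infty$.

We assume throughout that a driver who sees a flash later also reacts later. In
other words, $F_j$ is nondecreasing, and strictly increasing where it is finite.
A step of the chain will be called {\it trapped} if $r_{j+1}\le r_j$, that is,
if $T_j\ge\tau$. The equality $T_j=\tau$ defines the {\it apparent horizon}.

For later reference, the profile chosen in Ref.~\onlinecite{SM22} is
\begin{equation}
\frac{D}{T(t,r)}=C+V-\frac{2Cr_H\,\chi(t)}{r+r_H},\qquad r\ge0,
\label{SMt}
\end{equation}
with $T=\infty$ where the right-hand side is not positive. Here $C>V$ and $r_H$
are constants, and $\chi$ rises linearly from $0$ to $1$ during an interval
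$(t_i,t_f)$. We extend it to $r<0$ by $T(t,r)=T(t,0)$. After $t_f$ it becomes
\begin{equation}
T(r)=\frac{D}{C+V}\left(1+\frac{r_H+r_P}{r-r_P}\right),\qquad
r>r_P\equiv r_H\,\frac{C-V}{C+V}.
\label{SM}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The exact vehicular-traffic black hole}
\label{black hole}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The effective metric of Ref.~\onlinecite{SM22} has null velocities $-V\pm D/T$.
The second one outruns the cars and corresponds to no signal of the model.
Daganzo raised the same objection against fluid models of traffic,\cite{D95} and
Aw and Rascle met it by letting one characteristic move with the
cars.\cite{AR00} Following their lead, let us take the unbraked cars themselves
as the ingoing light rays.

The coordinate $w\equiv t+r/V$ equals $j\tau$ along car $j$ and serves as an
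advanced time. We therefore consider
\begin{equation}
ds^2=-C^2f(w,r)\,dw^2+2C\,dw\,dr ,
\label{metric}
\end{equation}
where the constant $C$ is the analog of the speed of light. The null lines are
$w={\rm const}$ and
\begin{equation}
dr/dw=Cf/2 .
\label{ray}
\end{equation}
For $f=1-r_H/r$, Eq.~\eqref{metric} is the radial part of the Schwarzschild line
element in ingoing Eddington-Finkelstein coordinates. For $f=1-r_H(w)/r$ it is
that of Vaidya's accreting black hole.\cite{V51} (As usual, signals determine a
metric only up to a conformal factor.)

Now take any $f$ on $r>0$ that is continuous, locally Lipschitz in $r$, and
obeys $Cf<2V$. For the two examples above it suffices that $C<2V$. Let
$\rho(w,r)$ be the position, at advanced time $w+\tau$, of the solution of
Eq.~\eqref{ray} through $(w,r)$, and choose
\begin{equation}
V\,T(t,r+D)=r+D-\rho(t+r/V,\,r).
\label{design}
\end{equation}
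We put $T=\infty$ if $r\le0$ or if the ray reaches $r=0$ first. The reaction
time is positive because $\rho-r<V\tau=D$. Substitution in Eq.~\eqref{map} gives
$F_j(r)=\rho(j\tau,r)$, which is increasing because rays do not cross. Hence,
{\it for any spacing $D$, the unbraked cars are ingoing rays of
Eq.~\eqref{metric}, and all flashes of a chain lie exactly on one outgoing ray.}
A chain ends only if its ray hits $r=0$ before meeting the next car.

In the Schwarzschild case everything is explicit. With $\eta\equiv r/r_H-1$,
Eq.~\eqref{ray} says that $\eta e^{\eta}$ grows as $e^{Cw/2r_H}$. Therefore
\begin{equation}
T(r+D)=\tau+\frac{r_H}{V}
\left[\eta-W\!\left(e^{C\tau/2r_H}\,\eta\,e^{\eta}\right)\right],
\label{lambert}
\end{equation}
where $W$ is the principal branch of the Lambert function, and $T=\infty$ when
its argument is at most $-1/e$. Far from the fog, $T\to\tau(1-C/2V)$. Any
clear-weather reaction time below $\tau$ can thus be accommodated by the choice
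of $C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The stationary regime}
\label{stationary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Real fog will not follow Eq.~\eqref{lambert}, so let us turn to a general
$T(r)$. All the $F_j$ now equal one map $F$, whose iterates we denote by $F^n$.
In Secs.~\ref{stationary}--\ref{corrections} we make two assumptions.
\begin{itemize}
\item[(a)] There is a horizon $h$, with $T(h+D)=\tau$. On $[h,\infty)$ the map
$F$ is twice continuously differentiable, with $F'>0$, $F(r)>r$ for $r>h$, and
$\lambda\equiv F'(h)>1$.
\item[(b)] At large $r$, $T'=O(r^{-1-\gamma})$ for some $\gamma>0$, and
$T\to T_\infty\in(0,\tau)$.
\end{itemize}
Both Eqs.~\eqref{SM} and~\eqref{lambert} qualify, with $h=r_H-D$ and $h=r_H$,
respectively. [For the latter, note that $F'(r)=f(F(r))/f(r)=1+O(r^{-2})$.] We
define the {\it surface gravity} by
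\begin{equation}
\kappa\equiv\frac{\ln\lambda}{\tau}
=\frac{V}{D}\,\ln\left[1-V\,T'(h+D)\right].
\label{kappa}
\end{equation}
For Eq.~\eqref{lambert} it takes the Schwarzschild value $C/2r_H$.

An escaping chain can be labeled in two natural ways. The first belongs to a
distant roadside observer. Far away, each step takes a time $T_\infty$ and
covers a distance $\Delta\equiv D-VT_\infty$, so the retarded time of the $n$-th
flash is $t_n-r_nT_\infty/\Delta=n\tau-r_n\tau/\Delta$. A flash emitted by the
leader at $r>h$ therefore arrives at the retarded time
\begin{equation}
u(r)\equiv-\frac{\tau}{\Delta}\lim_{n\to\infty}\left[F^n(r)-F^n(r_*)\right],
\qquad
u'(r)=-\frac{\tau}{\Delta}\prod_{k=0}^{\infty}F'(F^k(r)),
\label{u}
\end{equation}
measured from the arrival of a reference flash emitted at $r_*>h$. Since
$F^k(r)$ grows at least linearly in $k$, assumption (b) makes the product
converge locally uniformly to a positive function that tends to $1$ as
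$r\to\infty$. Integrating it shows that the limit defining $u$ exists. Moreover
$u(F(r))=u(r)-\tau$, because $F^{n+1}(r)-F^n(r)\to\Delta$.

The second label belongs to the horizon. It is built from the Koenigs
function~\cite{M06}
\begin{equation}
\psi(r)\equiv\lim_{n\to\infty}\lambda^n\left[F^{-n}(r)-h\right],
\qquad
\psi'(r)=\prod_{k=1}^{\infty}\frac{\lambda}{F'(F^{-k}(r))}.
\label{psi}
\end{equation}
This product converges locally uniformly on $[h,\infty)$, because
$F^{-k}(r)\to h$ geometrically and $F'$ is locally Lipschitz. We have
$\psi(h)=0$, $\psi'(h)=1$, $\psi'>0$, and $\psi(F(r))=\lambda\psi(r)$. The
function
\[
s(r)\equiv-\kappa^{-1}\ln[\psi(r)/D]
\]
then maps $(h,\infty)$ onto the real line and also obeys $s(F(r))=s(r)-\tau$.
Consequently,
\begin{equation}
u=s+P(s),\qquad P(s+\tau)=P(s),
\label{P}
\end{equation}
with $P$ continuously differentiable.

Let $\sigma\equiv(r-h)/V$ be the time left before the leader crosses the
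horizon. As $\sigma\to0$ we have $\psi=V\sigma[1+o(1)]$, and so
\begin{equation}
u=s_0+P(s_0)+o(1),\qquad s_0\equiv-\kappa^{-1}\ln(\sigma/\tau).
\label{tracing}
\end{equation}
This is the logarithmic delay typical of a black hole, plus a ripple at the
frequency $\nu\equiv2\pi/\tau$ at which the cars go by.

Periodic functions of this kind are known to obstruct the interpolation of a map
by a continuous flow.\cite{KM68} Here this has a geometric meaning. Call a
stationary metric~\eqref{metric} {\it regular} if $X(r)\equiv Cf(r)/2$ is
continuous and positive for $r>h$, vanishes and is differentiable at $h$, and
has a positive limit at infinity. We claim that {\it the escaping chains lie
exactly on the outgoing rays of a regular stationary metric if and only if $P$
is constant.}

Indeed, they lie on the rays when $\int_r^{F(r)}dr'/X=\tau$ for all $r>h$.
Differentiation gives $X(F(r))=F'(r)X(r)$, so both $Xu'$ and $Xs'$ are invariant
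under $F$. The first has a limit at infinity and the second has a limit at $h$.
As every orbit of $F$ runs from $h$ to infinity, both are constant. Then
$u'/s'=1+P'$ is constant, and periodicity forces $P'=0$. Conversely, if $P'=0$,
the function $X=-1/u'=\kappa\psi/\psi'$ is regular by Eqs.~\eqref{u}
and~\eqref{psi}, and it has the required integral.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vehicular-traffic Hawking effect}
\label{hawking}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Hawking effect rests on the conversion of negative into positive
frequencies, which can be probed with classical signals.\cite{SSP97,W11} Let the
leader send a message $\phi$ by tapping the brake so lightly that no speed
changes, and let each tap be relayed according to Eq.~\eqref{map}. The value
sent at $\sigma$ is then received at $u(\sigma)$. We take a slowly switched-on
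tone of negative frequency,
\[
\phi=e^{-\zeta\Omega\sigma},\qquad \zeta\equiv\epsilon+i,\qquad
\epsilon,\Omega>0,
\]
whose real and imaginary parts may be sent in separate runs. Its received
amplitude at a positive frequency $\omega$ is
\begin{equation}
A\equiv\int e^{i\omega u}\,\frac{d\phi}{du}\,du
=\zeta\Omega\int_0^\infty e^{i\omega u(\sigma)-\zeta\Omega\sigma}\,d\sigma .
\label{A}
\end{equation}
Late arrival times are probed by large $\Omega$, so we define the spectrum as
\begin{equation}
N(\omega)\equiv\frac{\kappa}{2\pi\omega}\,
\lim_{\epsilon\to0}\ \lim_{\Omega_0\to\infty}\
\frac{1}{\ln\lambda}\int_{\Omega_0}^{\lambda\Omega_0}|A|^2\,
\frac{d\Omega}{\Omega}.
\label{N}
\end{equation}
The normalization is the standard one. For a quantum field,
$|A|^2/(4\pi^2\omega\Omega)$ would be the squared Bogoliubov coefficient and $N$
the occupation number.\cite{H75}

To evaluate Eq.~\eqref{N}, we expand
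\[
e^{i\omega P(s)}=\sum_{n=-\infty}^{\infty}b_n\,e^{in\nu s},\qquad
\omega_n\equiv\omega+n\nu,\qquad y_n\equiv\omega_n/\kappa .
\]
Writing $\langle\cdots\rangle$ for the average over one period, Parseval's
identity gives
\begin{equation}
\sum_n|b_n|^2=1,\qquad
\sum_n n\nu\,|b_n|^2=\omega\langle P'\rangle=0,\qquad
\sum_n(n\nu)^2|b_n|^2=\omega^2\langle P'^2\rangle .
\label{moments}
\end{equation}
In particular $\sum_n|b_n|<\infty$. Now set $x=\Omega\sigma$ in Eq.~\eqref{A}.
The integrand is dominated by $|\zeta|e^{-\epsilon x}$, so the $o(1)$ term of
Eq.~\eqref{tracing} does not contribute as $\Omega\to\infty$. Integrating term
by term, we get
\begin{equation}
A=\sum_n b_n\,(\Omega\tau)^{iy_n}\,\Gamma(1-iy_n)\,\zeta^{iy_n}+o(1).
\end{equation}
The cross terms of $|A|^2$ drop out of the average in Eq.~\eqref{N}, because
$(\nu/\kappa)\ln\lambda=2\pi$. The diagonal terms are
\[
|b_n|^2\,\frac{\pi y_n}{\sinh\pi y_n}\,e^{-2y_n\arg\zeta}.
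\]
They are bounded by ${\rm const}\times(1+|y_n|)|b_n|^2$ uniformly in $\epsilon$,
so we may let $\arg\zeta\to\pi/2$ inside the sum. The exact spectrum is thus
\begin{equation}
N(\omega)=\frac1\omega\sum_n|b_n|^2E(\omega+n\nu),\qquad
E(x)\equiv\frac{x}{e^{2\pi x/\kappa}-1}.
\label{spectrum}
\end{equation}

Equation~\eqref{spectrum} is an average of shifted Planck laws, and by
Eq.~\eqref{moments} the mean shift is zero. Furthermore, with $y=\pi x/\kappa$,
\[
0<E''(x)=\frac{\pi}{\kappa}\,\frac{y\coth y-1}{\sinh^2y}\le\frac{\pi}{3\kappa},
\]
where we used $y\coth y-1\le y^2/3$ and $\sinh^2y\ge y^2$. Taylor's theorem then
yields, for $n\neq0$,
\[
0<E(\omega+n\nu)-E(\omega)-n\nu E'(\omega)\le\frac{\pi}{6\kappa}(n\nu)^2 .
\]
Summing with the weights $|b_n|^2$, we arrive at
\begin{equation}
0\;\le\;N(\omega)-\frac{1}{e^{2\pi\omega/\kappa}-1}\;\le\;
\frac{\pi\omega}{6\kappa}\,\langle P'^2\rangle .
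\label{twosided}
\end{equation}
Equality on the left requires $b_n=0$ for all $n\ne0$, which means that $P$ is
constant.

Together with Sec.~\ref{stationary}, this proves that {\it the discreteness of
the convoy can only add to the Planck spectrum, and that the following are
equivalent: the spectrum is Planckian at one frequency; it is Planckian at all
frequencies; the escaping chains lie exactly on the rays of a regular stationary
metric.} In particular, the profile~\eqref{lambert} is exactly thermal, with
$\kappa=C/2r_H$, however sparse the convoy.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Size of the nonthermal corrections}
\label{corrections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let us now bound $\langle P'^2\rangle$ for profiles that obey (a) and (b) and
have the form
\begin{equation}
T(r)=T_\infty+\int_{-\infty}^{a_0}\frac{dm(a)}{r-a},\qquad a_0<h+D,
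\label{stieltjes}
\end{equation}
with $m$ a positive measure. This class contains Eq.~\eqref{SM} and all power
laws $T-T_\infty\propto(r-a_0)^{-\alpha}$ with $0<\alpha\le1$. The smallness of
similar ripples in hierarchical models and branching processes has been traced
to their analyticity in a strip.\cite{DIL84,CG13} We use that idea, and add a
positivity argument that leaves no unknown constant.

A real function on an open interval is a {\it Pick function} if it continues
analytically to the upper half-plane with nonnegative imaginary part there (and,
by reflection, to the lower one). By Loewner's theorem,\cite{D74} these are
exactly the functions that preserve the order of Hermitian matrices, of any
size, with spectra in the interval. Hence compositions and finite pointwise
limits of Pick functions are Pick functions.

For Eq.~\eqref{stieltjes}, $F(r)=r+D-VT(r+D)$ is a Pick function on
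$(h,\infty)$. So is $-u$, by Eq.~\eqref{u}. Next, let $\Phi\equiv\psi^{-1}$.
Since $\psi(F^n(h+\lambda^{-n}z))=\lambda^n\psi(h+\lambda^{-n}z)\to z$, we have
\begin{equation}
\Phi(z)=\lim_{n\to\infty}F^n(h+\lambda^{-n}z),
\label{Phi}
\end{equation}
so $\Phi$ and $G\equiv-u\circ\Phi$ are Pick functions on $(0,\infty)$. In terms
of $G$, Eq.~\eqref{P} reads
\begin{equation}
s+P(s)=-G(De^{-\kappa s}).
\label{G}
\end{equation}
Thus $P$ extends to a periodic analytic function on the strip
$|{\rm Im}\,s|<\pi/\kappa$, and ${\rm Im}\,[s+P(s)]\ge0$ in the upper half of
that strip.

Write $P=\sum_np_ne^{in\nu s}$, with $p_{-n}=p_n^*$, and put $s=s_1+is_2$ with
$0<s_2<\pi/\kappa$. Then
\[
0\le{\rm Im}\,[s+P(s)]
=s_2+\sum_{n\ne0}i\,p_n\sinh(n\nu s_2)\,e^{in\nu s_1}.
\]
No Fourier coefficient of a nonnegative function exceeds its mean in modulus, so
$|p_n|\sinh(n\nu s_2)\le s_2$ for $n\ge1$. Letting $s_2\to\pi/\kappa$, we find
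\[
n\nu|p_n|\le\frac{\xi_n}{\sinh\xi_n},\qquad
\xi_n\equiv\frac{\pi n\nu}{\kappa}=\frac{2\pi^2n}{\ln\lambda}.
\]
Since $\langle P'^2\rangle=2\sum_{n\ge1}(n\nu|p_n|)^2$, Eq.~\eqref{twosided}
becomes
\begin{equation}
0\;\le\;N(\omega)-\frac{1}{e^{2\pi\omega/\kappa}-1}\;\le\;
\frac{\pi\omega}{3\kappa}\sum_{n=1}^{\infty}
\left(\frac{\xi_n}{\sinh\xi_n}\right)^2 .
\label{mainbound}
\end{equation}
{\it This holds for all frequencies and spacings, and it involves the profile
only through $\kappa$.} For $\kappa\ll\nu$ the leading exponential is
$e^{-2\pi\nu/\kappa}$, the Boltzmann factor at the frequency of the passing
cars.

The bound is strong even for abrupt fog. For $\lambda=2$, when the distance from
the horizon doubles from each flash to the next, $\xi_1\approx28.5$ and the
excess is below $10^{-21}\,\omega/\kappa$. Yet the continuum description has
already failed there: its surface gravity, $d(D/T)/dr=(\lambda-1)/\tau$, exceeds
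Eq.~\eqref{kappa} by $44\%$. For Eq.~\eqref{SM}, $\lambda=1+DC/(2Vr_H)$. The
values used in Ref.~\onlinecite{SM22} ($D=0.1~{\rm km}$, $V=80~{\rm km/h}$,
$C=200~{\rm km/h}$, $r_H=20~{\rm km}$) give $\lambda=1.00625$,
$1/\kappa\approx12~{\rm min}$, and an excess below $10^{-2700}\,\omega/\kappa$.

Small as it is, {\it the excess for Eq.~\eqref{SM} is never zero.} In that case
$F(r)=r+\Delta-B/(r-a)$, with $a=r_P-D$ and $B>0$, and $F'$ vanishes at
$r_c=a+i\sqrt B$. For a rational map with a repelling fixed point, the
limit~\eqref{Phi} is a meromorphic function on the whole plane obeying
$\Phi(\lambda z)=F(\Phi(z))$.\cite{M06} If $\Phi$ omitted the value $r_c$, it
would also omit $r_c^*$ and the preimages of $r_c$ under $F$. Those preimages
lie in the upper half-plane and differ from $r_c$, because
$F(r_c)=a+\Delta+2i\sqrt B$. Picard's theorem forbids three omitted values.
Hence $\Phi(z_c)=r_c$ for some $z_c$, necessarily in the upper half-plane. It
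follows that $\Phi'(\lambda z_c)=0$ and $G'(\lambda z_c)=0$. But a constant $P$
would give $G'=1/(\kappa z)$ by Eq.~\eqref{G}, which has no zeros. So $P$ is not
constant, and no regular stationary metric reproduces the flashes of
Eq.~\eqref{SM} exactly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vehicular-traffic singularity}
\label{singularity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to a general $T(t,r)$ and let the cars brake in earnest. All drivers
perform the same maneuver, so that car $j$ has speed $V-q(t-t_j)$. We require
only that $q$ vanish for negative arguments, that $0\le q\le V$, and that $q$
tend to a final loss of speed $U>0$. The uniform deceleration of
Ref.~\onlinecite{SM22} is a special case.

Consecutive worldlines are then translates of each other, as in Newell's
car-following rule,\cite{N02} and the gap behind car $j$ is
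\begin{equation}
g_j(t)=D-\int_{t-t_j-T_j}^{t-t_j}q(t')\,dt' .
\label{gap}
\end{equation}
Equation~\eqref{gap} holds up to the first impact. An accident therefore occurs
if and only if some $g_j$ becomes negative, and we need no rule for what wrecks
do afterwards. From $q\le V$ and $q\to U$, we obtain
\begin{equation}
g_j(t)\ge D-VT_j=r_{j+1}-r_j,\qquad
\lim_{t\to\infty}g_j(t)=D-UT_j .
\label{gapbounds}
\end{equation}
Thus {\it a collision requires a trapped step, and an accident is certain if
$UT_j>D$.} If $q\le U$ throughout, then $g_j\ge D-UT_j$, and the last condition
is also necessary. Comparisons of this kind between reaction time and headway go
back to Brill,\cite{B72} and taillight-driven chain crashes were studied by
Nagatani.\cite{N15}

The geometry of Sec.~\ref{black hole} gives this criterion a simple meaning. In
the $(w,r)$ plane, the light cone of the $j$-th step is spanned by the ingoing
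direction $dw=0$ and by the segment joining flashes $j$ and $j+1$, whose slope
is $dr/dw=V-V^2T_j/D$. A car that has completed the maneuver has slope
$V-V^2/U$. Its direction lies outside the cone precisely when $UT_j>D$. In this
sense, {\it drivers who try to settle on a spacelike worldline crash.} Inside
the apparent horizon, standing still is such a worldline, just as it is inside a
real black hole.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonstationary regime}
\label{nonstationary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The criterion above concerns one pair of cars and depends on $U$. We now show
that the fate of the whole convoy is decided by the event horizon alone. Let us
impose three conditions, which stand in for the energy condition, asymptotic
flatness, and the focusing of light rays in general relativity.\cite{W84}
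\begin{itemize}
\item[(i)] The fog never lifts: $T$ is nondecreasing in $t$, so that
$F_{j+1}\le F_j$.
\item[(ii)] The road is clear upstream: there are $R$ and $\delta>0$ such that
$F_j(r)\ge r+\delta$ for all $j$ and all $r\ge R$.
\item[(iii)] Eventually the fog thickens along each car's path: there are $J$
and $\mu>0$ such that $F_j(r')-F_j(r)\ge(1+\mu)(r'-r)$ whenever $j\ge J$,
$r<r'<R$, and $F_j(r)$ is finite.
\end{itemize}
For smooth $T$, condition (iii) reads $\partial_tT-V\partial_rT\ge\mu$.

The profile~\eqref{SMt} satisfies all three, with $R=r_H$, $J\tau\ge t_f+R/V$,
and $\mu=-VT'(R+D)$ computed from Eq.~\eqref{SM}. So does the Vaidya profile of
Sec.~\ref{black hole} when $r_H(w)\ge0$ is bounded, nondecreasing, and
eventually positive. There, (i) and (ii) follow by comparing solutions of
Eq.~\eqref{ray}, with $R>\sup r_H$. Condition (iii) holds because two rays
separate at the relative rate $Cr_H/(2rr')$.

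We say that a chain {\it escapes} if $r_k\to+\infty$. The {\it event horizon}
$h_j\in[-\infty,R]$ is the infimum of the positions from which a flash of car
$j$ escapes. Since the maps preserve order, flashes at $r>h_j$ escape and those
at $r<h_j$ do not. Note that $h_j$ is independent of the braking maneuver.

First, compare two chains started at the same place, one by car $j$ and the
other by car $j+1$. By (i) and induction, the first stays at or above the second
after any number of steps. If the second escapes, so does the first. Hence
\begin{equation}
h_{j+1}\ge h_j .
\label{area}
\end{equation}
{\it The event horizon never shrinks}, which is the analog of the area theorem.

Second, suppose that the $j$-th step is trapped. Then
\[
r_{j+2}=F_{j+1}(r_{j+1})\le F_j(r_{j+1})\le F_j(r_j)=r_{j+1},
\]
so all later steps are trapped as well. The chain cannot escape, and
$r_j\le h_j$. By Eq.~\eqref{gapbounds}, this applies whenever cars $j$ and $j+1$
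collide. Since cars do not reverse, the impact takes place at
$r\le r_j\le h_k$ for every $k\ge j$. Thus {\it no collision occurs outside the
event horizon, and a chain that escapes causes no collision at all.} This is the
analog of weak cosmic censorship.

Condition (i) cannot simply be dropped. Consider a uniform fog $T(t)$ that lifts
slowly, with $dT/dt>-1$, from a value above $D/U$ to a constant below $\tau$.
Every chain escapes, so there is no event horizon. Nevertheless, an early
braking event causes a crash, which is a naked singularity.

Third, suppose that the leader brakes at $r_0<h_0$. If the chain ends, some
$T_j$ is infinite and Eq.~\eqref{gapbounds} gives an accident. Otherwise,
comparison with a chain started between $r_0$ and $h_0$ shows that the depth
$d\equiv h_J-r_J$ is positive. Start an auxiliary chain at any
$r_J'\in(r_J,h_J)$, and call its reaction times $T_k'$. Neither chain escapes,
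so both stay below $R$ by (ii). By (iii), their separation $d_k\equiv r_k'-r_k$
obeys $d_{k+1}\ge(1+\mu)d_k$. Equation~\eqref{map} then gives
\[
VT_k=VT_k'+(d_{k+1}-d_k)>\mu\,d_k\ge\mu(1+\mu)^{k-J}d_J .
\]
Letting $r_J'\to h_J$, we find $VT_k\ge\mu(1+\mu)^{k-J}d$. Therefore $UT_k>D$
for every $k\ge J$ with
\begin{equation}
k>J+\frac{\ln[DV/(\mu Ud)]}{\ln(1+\mu)} ,
\label{count}
\end{equation}
and there is an accident among cars $0,\ldots,k+1$. This is the analog of
Penrose's singularity theorem.\cite{P65} Gentle braking enlarges the
bound~\eqref{count} only logarithmically.

Combining the last two results, we conclude that {\it under conditions
(i)--(iii), and for every maneuver of Sec.~\ref{singularity}, an unbounded
convoy has no accident if the leader brakes at $r_0>h_0$, and has one if the
leader brakes at $r_0<h_0$.}

Lastly, the Hawking spectrum does not depend on how the fog formed. Suppose that
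after some time $T$ equals a profile obeying (a) and (b), and that the finitely
many earlier steps send $h_0$ to $h$ with a finite, positive right derivative.
Their only effect on Eq.~\eqref{tracing} is to multiply $\sigma$ by a constant
and to shift $u$. Neither change alters Eq.~\eqref{N}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and final remarks}
\label{results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A convoy needs no continuum limit to behave as a black hole. With the reaction
time~\eqref{design}, its cars and flashes are exactly the ingoing and outgoing
rays of the Schwarzschild or Vaidya spacetime. A general stationary fog bank has
the surface gravity~\eqref{kappa} and the spectrum~\eqref{spectrum}, whose
excess over Planck's law vanishes precisely when a regular metric exists. When
the fog obeys (i)--(iii), the event horizon separates harmless braking events
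from those that end in a crash.

These are statements about an idealized model, with identical, pointlike,
equally spaced cars and a reaction time that depends on neither speed nor
spacing. The Hawking effect found here is classical and stimulated; a convoy
emits nothing spontaneously. Its derivation assumes that arbitrarily close taps
are relayed. Our discreteness is thus that of the relay, and it introduces no
frequency cutoff of the kind present in Refs.~\onlinecite{CJ98,MBV22}.

Within the model, our results also refine the suggestion of
Ref.~\onlinecite{SM22} that drivers be told to slow down ahead of the horizon.
The trapping condition $T\ge\tau$ involves only the time between cars. If every
driver slows to $V'$ at the same roadside sign, the spacing shrinks to $V'\tau$
while $\tau$ stays the same, so the region where $T\ge\tau$ does not move. If
instead all drivers slow down at the same instant, on a broadcast warning, the
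spacing is preserved and $\tau$ grows to $D/V'$. By Eq.~\eqref{gapbounds}, no
later braking event can then cause a collision, provided that $D/V'$ exceeds the
longest reaction time on the road.

\end{document}
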